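\documentclass[oneside]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheoremstyle{colon}{}{}{\itshape}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Int}{int}

\title{A necessary and sufficient criterion for a map to be a Quillen cofibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we characterise the $q$-cofibrations of spaces, and more generally the $\C$-cofibrations of $G$-spaces for a compact Lie group $G$, by conditions on compact subspaces. Nothing is assumed about the domain or the codomain. We deduce that every closed embedding between cofibrant $G$-spaces is a cofibration, which strengthens Ronan's theorem on Hurewicz cofibrations. Further applications include a fixed point criterion for equivariant cofibrations, a point set description of the cofibrant $G$-spaces, and a proof that an $h$-cofibration out of an ANR is a $q$-cofibration exactly when its cofibre is $q$-cofibrant.
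\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we determine exactly which maps of $G$-spaces are cofibrations in the $\C$-model structure. Our starting point is a theorem of Ronan, \cite[Theorem 1.2]{Ron26}, which says that if $i: A \to B$ is an $hG$-cofibration and $B$ is $\C$-cofibrant, then $A$ is $\C$-cofibrant and $i$ is a $\C$-cofibration. To apply it, one must already know that $B$ is a retract of an equivariant cell complex, and one must have an equivariant deformation of a neighbourhood into $A$. We will need neither. In their place we use two non-equivariant properties of a pair:

\begin{definition} \label{def}
Let $A$ be a closed subspace of $B$.
\begin{enumerate}
\item[(i)] The pair $(B,A)$ is closure-finite if $B \setminus A$ is covered by subsets $e_j \subset B$, each with compact closure, such that any compact subspace of $B$ meets only finitely many of the $e_j$.
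\item[(ii)] The pair $(B,A)$ is compactly cellular if, for every compact $K \subset B$, the inclusion $A \cup K \to B$ factors, under $A$, through a finite relative cell complex $A \to P$.
\end{enumerate}
\end{definition}

The sets $e_j$ need not be cells, and no compatibility is required between the factorisations for different $K$. Our main result is the following:

\begin{theorem} \label{main}
A map of $G$-spaces $i: A \to B$ is a $\C$-cofibration iff it is a closed embedding and:
\begin{enumerate}
\item[(a)] $(B,A)$ is closure-finite,
\item[(b)] for every compact $K \subset B$, the isotropy groups of the points of $K \setminus A$ belong to $\C$ and fall into finitely many conjugacy classes,
\item[(c)] $(B^H,A^H)$ is compactly cellular for every $H \in \C$.
\end{enumerate}
\end{theorem}

In most situations (c) can be replaced by a familiar local condition. Call a space $X$ \emph{tame} if every map to $X$ from a closed subspace of a finite-dimensional compact metric space extends over a neighbourhood. ANRs are tame, and so are all locally contractible metrisable spaces, \cite[Ch. V]{Hu65}. In Section \ref{closedsec}, we obtain the following sharpening of Ronan's theorem:

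\begin{theorem} \label{closed}
Let $C \to B$ be a $\C$-cofibration and let $A$ be a closed invariant subspace of $B$ containing $C$. Then the following are equivalent:
\begin{enumerate}
\item $A \to B$ is a $\C$-cofibration,
\item $A \to B$ is an $hG$-cofibration,
\item for every $H \in \C$, $A^H$ is a non-equivariant retract of a neighbourhood in $B^H$,
\item for every $H \in \C$, $(A^H,C^H)$ is compactly cellular,
\item $C \to A$ is a $\C$-cofibration.
\end{enumerate}
If $C = \emptyset$, they are also equivalent to the tameness of $A^H$ for every $H \in \C$. In particular, every closed embedding between $\C$-cofibrant $G$-spaces is a $\C$-cofibration.
\end{theorem}

Ronan's theorem is the statement that (2) implies (1) and (5) when $C = \emptyset$. His relative version, \cite[Lemma 2.2]{Ron26}, says that (2) and (5) together imply (1). Non-equivariantly, Cauty proved that CW complexes are absolute neighbourhood retracts for stratifiable spaces, \cite{Cau73}, so that closed embeddings between them are $h$-cofibrations. We therefore regard the implication from (5) to (1) as essentially known when $G$ is trivial and $C$ is empty. Here, however, $G$ is any compact Lie group and $C$ is any $G$-space.

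The hypothesis on the codomain can be made non-equivariant too:

\begin{theorem} \label{fixed}
The inclusion $i: A \to B$ of an invariant subspace is a $\C$-cofibration iff it satisfies (b) and $i^H$ is a $q$-cofibration for every $H \in \C \cup \{1\}$.
\end{theorem}

For example, if $G$ is finite, then a $G$-map is a $qG$-cofibration iff it induces $q$-cofibrations on all fixed point spaces. In Section \ref{pointsec}, we describe the cofibrant objects without mentioning cells at all:

\begin{theorem} \label{point}
A $G$-space $X$ is $\C$-cofibrant iff $(X,\emptyset)$ is closure-finite, $X^H$ is tame for every $H \in \C$, and every compact subspace of $X$ is metrisable, is finite-dimensional and has finitely many orbit types, all in $\C$.
\end{theorem}

The closest antecedent of Theorems \ref{fixed} and \ref{point} is Jaworowski's theorem, \cite{Jaw76}. It states that a locally compact, finite-dimensional, separable metric $G$-space with finitely many orbit types is an equivariant Euclidean neighbourhood retract iff its fixed point spaces are ANRs. It has been extended to other metrisable $G$-spaces by Lashof, \cite{Las81}, Jaworowski, \cite{Jaw81}, and, for non-compact Lie groups, Khan, \cite[Theorem 5.5]{Kha19}. Those results concern single metrisable spaces. Theorem \ref{fixed} concerns maps with arbitrary domain, and even a $G$-CW complex need not be metrisable or have finitely many orbit types near a point.

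Finally, in Section \ref{cofibresec}, we identify the $\C$-cofibrations among the $hG$-cofibrations for a large class of domains which need not be cofibrant:

\begin{theorem} \label{cofibre}
Let $A$ be a paracompact Hausdorff $G$-space whose compact subspaces are metrisable, and suppose that $A^H$ is tame for every $H \in \C$. Then $i: A \to B$ is a $\C$-cofibration iff $i$ is an $hG$-cofibration and $* \to B/A$ is a $\C$-cofibration.
\end{theorem}

This applies when $A$ is a $G$-CW complex, and when $A$ is metrisable with ANR fixed point spaces, such as the Hilbert cube or the free loop space of a closed manifold with its circle action. None of the conditions in Theorem \ref{main} can be omitted, and neither can the tameness in Theorem \ref{cofibre}:

\begin{example}
(i) Let $G = 1$, $A = \emptyset$ and let $B$ be the union of countably many unit intervals joined at an endpoint, with the path metric. This is a one-dimensional ANR, so (c) holds by Lemma \ref{thicken}. Suppose that sets $e_j$ as in (a) exist. No neighbourhood of the apex has compact closure, so there is a sequence converging to the apex in which each term avoids every $e_j$ containing an earlier term. Together with its limit it is compact and meets infinitely many $e_j$, a contradiction.

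(ii) Let $A = \emptyset$ and let $B$ be a metric wedge, at their centres, of $2$-discs of radius $1/k$, $k \geq 1$. Let $G = S^1$ rotate the $k$th disc with speed $k$, and let $\C$ consist of all subgroups. Every $B^H$ is a compact ANR of dimension at most $2$, so (a) and (c) hold, but (b) fails.

(iii) Let $G = 1$, $B = \{(0,0)\} \cup \bigcup_{k \geq 1} \{1/k\} \times [0,1/k]$ and $A = B \cap (\mathbb{R} \times \{0\})$. Then (a) holds and $A \to B$ is an $h$-cofibration. Also $B/A$ is a compact one-dimensional ANR, so $* \to B/A$ is a $q$-cofibration by Theorems \ref{point} and \ref{closed}. However, (c) fails for $K = B$, since $B \setminus A$ meets infinitely many path components of $B$ and so cannot be covered by the images of finitely many cells.
\end{example}

\textbf{Notations and Conventions}

We work with CGWH spaces, and compact means compact Hausdorff. Recall that the image of a compact space in a CGWH space is closed and compact, and that it is metrisable if the domain is. Dimension means covering dimension, and ANRs are metrisable. We use \cite{Hu65} and \cite{Eng95} for the basic theory of ANRs and of dimension.

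Throughout, $G$ is a compact Lie group, subgroups are closed, and $\C$ is a conjugation invariant set of subgroups. In the $\C$-model structure, \cite[Proposition B.7]{Sch18}, the cofibrations are the retracts of relative cell complexes with cells $G/H \times D^n$, $H \in \C$. A map $p$ is an acyclic fibration iff $p^H$ is an acyclic $q$-fibration (Serre fibration) for all $H \in \C$. Taking all subgroups gives the $qG$-model structure. An $hG$-cofibration is a map with the equivariant homotopy extension property.

For a finite relative cell complex $A \to P$, we write $P^c$ for the union of its closed cells, so $P = A \cup P^c$. The space $P^c$ is compact metrisable and $P \setminus A$ is a finite-dimensional ANR, by Lemma \ref{finite}. Maps are only assumed to be equivariant when we say so.

\section{Cofibrations are detected on compact subspaces of fixed point spaces}

We first dispose of the easy direction of Theorem \ref{main}:

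\begin{lemma} \label{easy}
A $\C$-cofibration $i: A \to B$ is a closed embedding satisfying (a) and (b). Moreover, for every subgroup $H$, $i^H$ is a $q$-cofibration and $(B^H,A^H)$ is compactly cellular.
\end{lemma}

\begin{proof}
Write $B$ as a retract, under $A$, of a relative $\C$-cell complex $A \to Z$. Then $A \subset B \subset Z$ are closed invariant subspaces. Each $(G/H')^H$ is a closed smooth manifold, and passage to fixed points preserves the pushouts and transfinite composites which build $Z$, see \cite[Appendix B]{Sch18}. So $A^H \to Z^H$ is a non-equivariant relative cell complex, and $i^H$ is a retract of it.

A compact subspace of a relative cell complex lies in a finite relative subcomplex, \cite[Section 10.7]{Hir03}. In particular, a compact subspace of $Z$ meets only finitely many open equivariant cells. This gives (b), and it gives (a) if we take the $e_j$ to be the intersections of these cells with $B$. Finally, a compact $K \subset B^H$ lies in a finite relative subcomplex $P \subset Z^H$, and the retraction supplies a factorisation $A^H \cup K \to P \to B^H$.
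\end{proof}

For the converse, we will construct sections of acyclic fibrations one compact subspace at a time. The difficulty is that $A$ is arbitrary, so maps need not extend over neighbourhoods of points of $A$. We therefore use neighbourhoods which are allowed to taper off at $A$. If $A \to P$ is a finite relative cell complex and $L \subset P$ is a closed subspace containing $A$, a \emph{pinched neighbourhood} of $L$ is a closed subspace $N \supset L$ of $P$ whose interior contains $L \setminus A$.

\begin{lemma} \label{pinch}
Let $A \to P$ and $A \to Q$ be finite relative cell complexes and let $L \subset P$ be a closed subspace containing $A$. Let $f: L \to Q$ be a map under $A$ with $f^{-1}(A) = A$. Then:
\begin{enumerate}
\item[(i)] $f$ extends over a pinched neighbourhood of $L$,
\item[(ii)] any two extensions of $f$ over a pinched neighbourhood $N$ are homotopic rel $L$ on a smaller pinched neighbourhood.
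\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $L'$ is closed in a compact metric space $M$, that $\phi: L' \to Q$ is a map and that $L_0 = \phi^{-1}(A)$. Since $Q \setminus A$ is an ANR, $\phi|_{L' \setminus L_0}$ extends to a map into $Q \setminus A$ on an open subset of $M \setminus L_0$. All values lie in the compact metrisable space $Q^c \cup \phi(L')$. So, by Lemma \ref{shrink}, $\phi$ extends over a closed subspace $N' \subset M$ whose interior contains $L' \setminus L_0$.

For (i), apply this with $M = P^c$ and $L' = L \cap P^c$, and take $A \cup N'$. This is a pinched neighbourhood because $P \setminus A$ is open in $P$ and contained in $P^c$.

For (ii), take $M = (N \cap P^c) \times I$ and $L' = (N \cap P^c) \times \partial I \cup (L \cap P^c) \times I$. Let $\phi$ be given by the two extensions on the ends and by the constant homotopy on the rest. The interior of $N'$ contains $(L \setminus A) \times I$. Since $I$ is compact,
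\[ A \cup \{x \in N \cap P^c \mid \{x\} \times I \subset N'\} \]
is a pinched neighbourhood of $L$. The extension of $\phi$, together with the constant homotopy on $A$, gives the required homotopy on it.
\end{proof}

Given a map $p: X \to B$ under $A$ and a closed subspace $T$ with $A \subset T \subset B$, a \emph{partial section over $T$} is a map $s: T \to X$ under $A$ such that $ps$ is the inclusion. The next lemma is the heart of the paper. Its last step, in which a lifted homotopy is stopped at a variable time, is taken from \cite[Lemma 2.1]{Ron26} and \cite[Proposition 17.1.4]{MP12}.

\begin{lemma} \label{key}
Let $(X,A)$ and $(B,A)$ be compactly cellular and let $p: X \to B$ be an acyclic $q$-fibration under $A$. If $K \subset B$ is compact, then any partial section $s$ over $T$ extends to a partial section over $T \cup K$.
\end{lemma}

\begin{proof}
Factor the inclusion as $A \cup K \xrightarrow{u} P \xrightarrow{q} B$, with $A \to P$ a finite relative cell complex. Put $L = A \cup u(T \cap K)$ and $f = sq|_L: L \to X$. Note that $q$ sends $L \setminus A$ into $B \setminus A$. It is enough to extend $f$ to a map $F: P \to X$ with $pF = q$, since $Fu$ and $s$ then agree on $(A \cup K) \cap T$.

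\emph{Step 1: Extending $f$ near $L$.} Factor the inclusion of $f(L) = A \cup s(T \cap K)$ as $f(L) \xrightarrow{w} Q \xrightarrow{v} X$, with $A \to Q$ a finite relative cell complex. Since $pvwf = q|_L$, we have $(wf)^{-1}(A) = A$. By Lemma \ref{pinch}(i), $wf$ extends to $\tilde f: N \to Q$ on a pinched neighbourhood $N$ of $L$.

\emph{Step 2: Comparing with a global lift.} Let $K' = q(P^c) \cup pv(Q^c)$, and factor the inclusion as $A \cup K' \xrightarrow{u'} R \xrightarrow{q'} B$, with $A \to R$ a finite relative cell complex. The maps $u'pv\tilde f$ and $u'q|_N$ both extend $u'q|_L$, which sends $L \setminus A$ into $R \setminus A$ because $q'u'q = q$. By Lemma \ref{pinch}(ii), after shrinking $N$ there is a homotopy $h: N \times I \to R$, rel $L$, from the first to the second.

Choose $\sigma: R \to X$ under $A$ with $p\sigma = q'$, and put $g = \sigma u'q: P \to X$, so that $pg = q$. The maps $v$ and $\sigma u'pv$ are both lifts of $pv$ under $A$. Since $Q \times \partial I \cup A \times I \to Q \times I$ is a $q$-cofibration, there is a homotopy $k$ from $v$ to $\sigma u'pv$, rel $A$, with $pk$ constant. Following $k \circ (\tilde f \times 1)$ by $\sigma h$, we obtain a homotopy
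\[ \Gamma: N \times I \to X \]
from $v\tilde f$ to $g|_N$. It is constant on $A$, and $p\Gamma$ is constant on $L$.

\emph{Step 3: Cutting off.} As $P \setminus A$ is metrisable, there is a map $\mu: P \setminus A \to I$ which is $0$ on $L \setminus A$ and $1$ outside $\Int N$. Define $\Theta: P \times I \to X$ by:
\[
\Theta(x,t) =
\begin{cases}
\Gamma(x, \max\{t,\mu(x)\}) & \text{if } x \in N \setminus A \\
g(x) & \text{otherwise.}
\end{cases}
\]
This is continuous on $N \times I$ by Lemma \ref{stationary}, and it equals $g(x)$ whenever $x \notin \Int N$, so it is continuous. We have $\Theta_0|_L = f$ and $p\Theta_1 = q$, and $p\Theta$ is constant on $L$.

\emph{Step 4: Correcting the projection.} Choose $\lambda: P \to I$ with $\lambda^{-1}(0) = L$, by using a metric on $P^c$ and setting $\lambda = 0$ on $A$. Define $\theta: P \times I \to B$ by $\theta(x,t) = q(x)$ for $x \in L$, and
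\[ \theta(x,t) = p\Theta(x, \min\{1, t/\lambda(x)\}) \]
for $x \notin L$. This is continuous by Lemma \ref{stationary}. Since $P \times \{0\} \cup A \times I \to P \times I$ is a $q$-cofibration, $\theta$ lifts to a homotopy $\tilde\theta$ starting at $\Theta_0$. Put $F(x) = \tilde\theta(x,\lambda(x))$. Then $pF(x) = \theta(x,\lambda(x)) = q(x)$ for all $x$, and $F|_L = \Theta_0|_L = f$.
\end{proof}

We next make the extension equivariant. The induction over orbit types and finite trivialising covers is adapted from \cite{Jaw76, Las81, Jaw81}.

\begin{lemma} \label{equi}
Let $A \to B$ be a closed embedding of $G$-spaces satisfying (b) and (c). Let $A \to X$ be a $\C$-cofibration and let $p: X \to B$ be an acyclic $\C$-fibration under $A$. If $T$ is invariant and $K \subset B$ is compact and invariant, then any equivariant partial section $s$ over $T$ extends to an equivariant partial section over $T \cup K$.
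\end{lemma}

\begin{proof}
We induct on the number of orbit types in $K \setminus T$, which is finite by (b). If it is zero, there is nothing to prove. Otherwise, let $H \in \C$ be maximal among the isotropy groups of points of $K \setminus T$, and put $Y = K^H \setminus T$. Every point of $Y$ has isotropy group exactly $H$. Hence $W = N_G(H)/H$ acts freely on $Y$, and two points of $Y$ in the same $G$-orbit are in the same $W$-orbit.

By (c), $Y$ embeds in $P \setminus A^H$ for some finite relative cell complex $A^H \to P$, so $Y$ is separable, metrisable and finite-dimensional. By Gleason's theorem, \cite[Ch. II, Theorem 5.8]{Bre72}, $Y \to Y/W$ is a principal bundle. Its base is separable, metrisable and locally embeds in $Y$, so has some finite dimension $n$. A trivialising open cover therefore has a refinement consisting of $n+1$ families of pairwise disjoint open sets. Taking the union of each family and shrinking, we find closed sets $F_0, \dots, F_n$ covering $Y/W$, over each of which the bundle has a section. The images $S_0, \dots, S_n$ of these sections are closed in $Y$, each meets any $G$-orbit at most once, and $Y = \bigcup_j WS_j$.

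The closure $\bar S_j$ in $B$ is compact and lies in $(S_j \cup T) \cap B^H$. Put $T_{-1} = T$ and $T_j = T_{j-1} \cup G\bar S_j$, and suppose that $s$ has been extended equivariantly over $T_{j-1}$. The pairs $(X^H,A^H)$ and $(B^H,A^H)$ are compactly cellular, by Lemma \ref{easy} and (c). So Lemma \ref{key} extends the restriction of $s$ to $T_{j-1}^H$ to a partial section $s': T_{j-1}^H \cup \bar S_j \to X^H$. Define
\[ s'': G\bar S_j \to X, \qquad s''(gx) = gs'(x) \quad \text{for } g \in G, \ x \in \bar S_j. \]
To see that this is well defined, suppose that $gx = g'x'$. If this point lies in $T_{j-1}$, then so do $x$ and $x'$, and both values equal $s(gx)$. If not, then $x, x' \in S_j$, so $x = x'$ and $g^{-1}g' \in H$, which fixes $s'(x)$. The function $s''$ is continuous because $G \times \bar S_j \to G\bar S_j$ is a surjection of compact spaces. It agrees with $s$ on $T_{j-1} \cap G\bar S_j$, so we have extended $s$ equivariantly over $T_j$.

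Finally, $T_n = T \cup GK^H$, so $K \setminus T_n$ has fewer orbit types than $K \setminus T$.
\end{proof}

Closure-finiteness now lets us pass from compact subspaces to all of $B$:

\begin{theorem} \label{soft}
Let $A \to B$ be a closed embedding of $G$-spaces satisfying (a), (b) and (c). Let $A \to X$ be a $\C$-cofibration and let $p: X \to B$ be an acyclic $\C$-fibration under $A$. Then every equivariant partial section $s$, over any closed invariant subspace $T \supset A$, extends to an equivariant section over $B$.
\end{theorem}

\begin{proof}
Let $\{e_j\}_{j \in J}$ be as in Definition \ref{def} and put $K_j = G\bar e_j$, which is compact. Call $J' \subset J$ \emph{full} if $l \in J'$ whenever $e_l$ meets $K_j$ for some $j \in J'$. Unions of full sets are full. Each $K_j$ meets only finitely many $e_l$, so every index lies in a countable full set. For $J'$ full, we have:
\[ T_{J'} := T \cup \bigcup_{j \in J'} K_j = T \cup \bigcup_{j \in J'} e_j. \]
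The second description shows that the intersection of $T_{J'}$ with a compact subspace of $B$ is covered by $T$ and finitely many $K_j$ with $j \in J'$. Since $B$ is compactly generated, it follows that $T_{J'}$ is closed. It also follows that a function on $T_{J'}$ is continuous iff it is continuous on $T$ and on each $K_j$, $j \in J'$.

Consider pairs $(J',s')$, where $J'$ is full and $s'$ is an equivariant partial section over $T_{J'}$ extending $s$, ordered by extension. By the continuity criterion, the union of a chain is again such a pair, so Zorn's lemma gives a maximal pair $(J',s')$. Suppose that $j \notin J'$, and choose a countable full set $J'' = \{j_1, j_2, \dots\}$ containing $j$. Lemma \ref{equi} extends $s'$ successively over the closed subspaces $T_{J'} \cup K_{j_1} \cup \dots \cup K_{j_m}$. The union of these extensions is continuous on $T_{J' \cup J''}$ by the same criterion, contradicting maximality. So $J' = J$, and $T_J = B$.
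\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Lemma \ref{easy}. Conversely, factor $i$ as a $\C$-cofibration $j: A \to X$ followed by an acyclic $\C$-fibration $p: X \to B$. Then $j$ is an equivariant partial section over $A$. By Theorem \ref{soft} it extends to an equivariant section of $p$, which exhibits $i$ as a retract of $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Necessity is again Lemma \ref{easy}. Conversely, apply that lemma, for the trivial group, to each $i^H$. Taking $H = 1$ shows that $i$ is a closed embedding satisfying (a), and taking $H \in \C$ gives (c). Now apply Theorem \ref{main}.
\end{proof}

Two cases in which (b) is automatic are worth recording:

\begin{corollary}
Let $i: A \to B$ be the inclusion of an invariant subspace.
\begin{enumerate}
\item[(i)] If $G$ is finite, then $i$ is a $qG$-cofibration iff every $i^H$ is a $q$-cofibration.
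\item[(ii)] If $G$ acts freely on $B \setminus A$, then $i$ is a retract of a relative free $G$-cell complex iff its underlying map is a $q$-cofibration.
\end{enumerate}
\end{corollary}

\section{A point set description of cofibrant spaces} \label{pointsec}

In this section, we compare condition (c) with tameness.

\begin{lemma} \label{tame}
If $(X,\emptyset)$ is compactly cellular, for example if $X$ is $q$-cofibrant, then $X$ is tame and its compact subspaces are metrisable and finite-dimensional.
\end{lemma}

\begin{proof}
The inclusion of a compact subspace factors through a finite cell complex, in which the subspace therefore embeds. Consequently any map from a compact space to $X$ also factors through a finite cell complex. Since finite cell complexes are ANRs, $X$ is tame.
\end{proof}

For the converse, which we need in relative form, we use Marde\v{s}i\'c's factorisation theorem, \cite{Mar60}. It implies that any map from a compact space $Z$ to a compact metrisable space factors through a compact metrisable space of dimension at most $\dim Z$.

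\begin{lemma} \label{thicken}
Let $A$ be a closed subspace of $B$, with both $A$ and $B$ tame. Suppose that every compact $K \subset B$ is metrisable and has $K \setminus A$ finite-dimensional. Then $(B,A)$ is compactly cellular.
\end{lemma}

\begin{proof}
Let $K$ be compact and put $Y = K \setminus A$. The Stone--\v{C}ech compactification satisfies $\dim \beta Y = \dim Y$. Applying Marde\v{s}i\'c's theorem to $\beta Y \to K$, we factor the inclusion as $Y \xrightarrow{\gamma} \hat K \xrightarrow{h} K$, where $\hat K$ is compact, metrisable and finite-dimensional. Put $\hat L = h^{-1}(A)$. Embed $\hat K$ in some $I^n \times I$ so that $\hat L = \hat K \cap (I^n \times \{0\})$, using a function vanishing exactly on $\hat L$ as the last coordinate.

Since $A$ is tame, $h: \hat L \to A$ extends over a compact polyhedron $Q_0 \subset I^n \times \{0\}$ containing $\hat L$. Since $B$ is tame, the resulting map $Q_0 \cup \hat K \to B$ extends over a compact polyhedron $Q \subset I^n \times I$ containing $Q_0 \cup \hat K$. Then $P = A \cup_{Q_0} Q$ is a finite relative cell complex with a map $q: P \to B$ under $A$.

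Define $u: A \cup K \to P$ to be the identity on $A$ and the composite $Y \xrightarrow{\gamma} \hat K \subset Q \to P$ on $Y$. Then $qu$ is the inclusion. For continuity, it suffices to consider a sequence $y_k \in Y$ converging to $a \in K \cap A$. Every subsequence has a further subsequence along which $\gamma(y_k)$ converges to some $z \in \hat K$. Then $h(z) = a$, so $z \in \hat L$ and its image in $P$ is $a$. Hence $u(y_k) \to a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
If $X$ is $\C$-cofibrant, then the conditions hold by Lemmas \ref{easy} and \ref{tame}. Conversely, they include (a) and (b), and they imply (c) by Lemma \ref{thicken} applied to $(X^H,\emptyset)$.
\end{proof}

\section{Closed embeddings between cofibrant spaces are cofibrations} \label{closedsec}

We now use the freedom to choose $T$ in Theorem \ref{soft}.

\begin{proof}[Proof of Theorem \ref{closed}]
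Every $\C$-cofibration is an $hG$-cofibration, and restricting a $G$-NDR structure to fixed points shows that (2) implies (3).

(3) $\implies$ (4): Let $r: V \to A^H$ be a retraction, with $V$ open in $B^H$, and let $K \subset A^H$ be compact. By Lemma \ref{easy}, there is a factorisation $C^H \cup K \xrightarrow{u} P \xrightarrow{q} B^H$ through a finite relative cell complex. The open set $U = q^{-1}(V)$ contains $C^H \cup u(K)$. Its preimage in each disc $D^n$ is open, so can be triangulated with the part in $S^{n-1}$ as a subcomplex. Hence $C^H \to U$ is a relative cell complex (compare \cite[Lemma 2.4]{Ron26}). Choose a finite relative subcomplex $P' \subset U$ containing $u(K)$. Then $C^H \cup K \xrightarrow{u} P' \xrightarrow{rq} A^H$ is the required factorisation.

(4) $\implies$ (5): Conditions (a) and (b) pass from $(B,C)$ to $(A,C)$ because $A$ is closed. So Theorem \ref{main} applies.

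(5) $\implies$ (1): Factor $A \to B$ as a $\C$-cofibration $j: A \to X$ followed by an acyclic $\C$-fibration $p: X \to B$. The composite $C \to A \to X$ is a $\C$-cofibration, and $C \to B$ satisfies (a), (b) and (c). Viewing $p$ as a map under $C$, the map $j$ is an equivariant partial section over $T = A$. By Theorem \ref{soft} it extends over $B$, so $A \to B$ is a retract of $j$.

Finally, suppose that $C = \emptyset$. The compact subspaces of $B$ are metrisable and finite-dimensional, by Theorem \ref{point}. So Lemmas \ref{tame} and \ref{thicken} show that $(A^H,\emptyset)$ is compactly cellular iff $A^H$ is tame.
\end{proof}

\section{Hurewicz cofibrations with cofibrant cofibre} \label{cofibresec}

Throughout this section, $A$ satisfies the hypotheses of Theorem \ref{cofibre}, $A \to B$ is an $hG$-cofibration and $* \to B/A$ is a $\C$-cofibration. We write $\pi: B \to B/A$ for the quotient map, which identifies $B \setminus A$ with the complement of the basepoint. We fix a $G$-NDR structure $(\Phi,\nu)$ on $(B,A)$. Thus $\nu: B \to I$ vanishes exactly on $A$, $\Phi$ is a homotopy rel $A$ starting at the identity of $B$, and $\Phi(b,1) \in A$ whenever $\nu(b) < 1$. By Lemma \ref{easy}, every $(B/A)^H$ is $q$-cofibrant, including $B/A$ itself, so Lemma \ref{tame} applies to these spaces.

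\begin{lemma} \label{lift}
If $E \subset B/A$ is compact, then $D = \pi^{-1}(E) \setminus A$ lies in a compact metrisable subspace of $B$.
\end{lemma}

\begin{proof}
We may assume that $* \in E$. A subset of $D$ which is closed in $B$ is homeomorphic to a closed subset of $E$, so is compact and metrisable. This deals with $D \cap \nu^{-1}[\frac12,1]$. Let $D_0 = D \cap \nu^{-1}[0,\frac12]$, and let $r = \Phi_1: \nu^{-1}[0,\frac12] \to A$.

Every sequence in $D_0$ has a cluster point in $B$, for otherwise its set of terms would be closed, and hence compact. So every sequence in $r(D_0)$ has a cluster point in $A$, and only finitely many members of a locally finite family in $A$ can meet $r(D_0)$. Any open cover of $A$ is refined by the closures of the members of a locally finite open cover. Therefore the closure $F$ of $r(D_0)$ is compact, and it is metrisable by hypothesis.

The set $D_0 \cup F$ is closed, since $D_0 \cup A$ is closed and any $a \in A \cap \bar D_0$ satisfies $a = r(a) \in F$. If $O$ is an open set containing $F$, then $D_0 \setminus O$ is therefore closed, and so compact. It follows that every open cover of $D_0 \cup F$ has a finite subcover. The continuous injection $(\pi,r): D_0 \cup F \to E \times F$ is thus an embedding, and $D_0 \cup F$ is compact and metrisable.
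\end{proof}

The next lemma is a version for tame spaces of a theorem of Kruse and Liebnitz on ANRs, \cite{KL66}; see also \cite{Hym67}.

\begin{lemma} \label{KL}
For every $H \in \C$, $B^H$ is tame.
\end{lemma}

\begin{proof}
Let $L$ be closed in a finite-dimensional compact metric space $M$, let $f: L \to B^H$ be a map and put $L_0 = f^{-1}(A)$. Since $(B/A)^H$ is tame, $\pi f$ extends to a map $g: M' \to (B/A)^H$ on a closed neighbourhood $M'$ of $L$. On the open set $U = \Int M' \setminus g^{-1}(*)$, we can view $g$ as a map to $B^H \setminus A$. By Lemma \ref{lift}, $g(U) \cup f(L)$ lies in a compact metrisable subspace of $B^H$. So Lemma \ref{shrink} gives an extension $\tilde f: N \to B^H$ of $f$, where $N$ is closed and $L \setminus L_0 \subset \Int N$.

Choose $\mu: M \setminus L_0 \to I$ which is $0$ on $L \setminus L_0$ and $1$ outside $\Int N$. Define $f': N \to B^H$ by $f'(x) = \Phi(\tilde f(x), \mu(x))$ for $x \notin L_0$, and $f' = f$ on $L_0$. This extends $f$, and is continuous by Lemma \ref{stationary}. Choose a closed neighbourhood $M_0$ of $L_0$ such that $\nu\tilde f < 1$ on $M_0 \cap N$, and put $R = L_0 \cup (M_0 \setminus \Int N)$. Then $R$ is closed and $f'(R \cap N) \subset A^H$. Since $A^H$ is tame, $f'|_{R \cap N}$ extends over a closed neighbourhood $R'$ of $R \cap N$ in $R$. We obtain an extension of $f$ over $N \cup R'$. This set is a neighbourhood of $L \setminus L_0$ because $N$ is, and a neighbourhood of $L_0$ because $M_0 \subset N \cup R$.
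\end{proof}

\begin{proof}[Proof of Theorem \ref{cofibre}]
The conditions are necessary, since $* \to B/A$ is a pushout of $i$. Conversely, suppose that they hold. Then $i$ is a closed embedding, and $(B/A,*)$ satisfies (a) and (b). Condition (b) passes directly to $(B,A)$. So does (a), since a subset of $B \setminus A$ which has compact closure in $B/A$ has compact closure in $B$, by Lemma \ref{lift}.

If $K \subset B$ is compact, then $K \setminus A$ embeds in $\pi(K)$, so is finite-dimensional. Moreover $K$ is metrisable, being covered by $K \cap A$ and the compact metrisable subspace given by Lemma \ref{lift} for $E = \pi(K)$. Lemmas \ref{KL} and \ref{thicken} now give (c), and Theorem \ref{main} completes the proof.
\end{proof}

\section{Appendix on finite complexes and continuity}

\begin{lemma} \label{finite}
If $A \to P$ is a finite relative cell complex, then $P^c$ is compact and metrisable, and $P \setminus A$ is a finite-dimensional separable ANR.
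\end{lemma}

\begin{proof}
The space $P^c$ is the image of a finite disjoint union of discs. The quotient $P/A$ is a finite cell complex, so is a compact ANR by the adjunction theorem for compact ANRs, \cite[Ch. VI]{Hu65}. Its open subspace $P \setminus A$ is therefore a separable ANR. Being a countable union of compact subsets of finitely many open cells, it is finite-dimensional by the countable sum theorem.
\end{proof}

We also use the following standard observation, of which \cite[Lemma 8.3]{Ron26} is a variant:

\begin{lemma} \label{stationary}
Let $\Gamma: N \times I \to X$ be a homotopy which is constant on a closed subspace $L$. Let $g: Y \to N$ be a map, and let $\tau: Y \to I$ be a function which is continuous on $Y \setminus g^{-1}(L)$. Then $y \mapsto \Gamma(g(y),\tau(y))$ is continuous.
\end{lemma}

\begin{proof}
Continuity is clear on the open set $Y \setminus g^{-1}(L)$. If $g(y) \in L$ and $O$ is an open set containing the point $\Gamma(\{g(y)\} \times I)$, then compactness of $I$ gives a neighbourhood $V$ of $g(y)$ with $\Gamma(V \times I) \subset O$. So $g^{-1}(V)$ is mapped into $O$.
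\end{proof}

\begin{lemma} \label{shrink}
Let $L_0 \subset L$ be closed subspaces of a metric space $M$, and let $U$ be open with $L \setminus L_0 \subset U \subset M \setminus L_0$. Let $f$ be a function from $L \cup U$ to a metric space which is continuous on $L$ and on $U$. Then $f$ is continuous on some closed subspace $N$ of $M$ with $L \subset N \subset L \cup U$ and $L \setminus L_0 \subset \Int N$.
\end{lemma}

\begin{proof}
If $L_0$ is empty, this follows from normality. Otherwise, put $\delta(x) = d(x,L_0)$. For each $x \in L \setminus L_0$, choose an open ball $V_x \subset U$ about $x$, of radius less than $\delta(x)/2$, on which $f$ stays within $\delta(x)$ of $f(x)$. Let $V$ be the union of these balls. If $y_k \in V_{x_k}$ and $y_k \to z \in L_0$, then
\[ \delta(x_k) \leq d(x_k,z) \leq \tfrac12\delta(x_k) + d(y_k,z). \]
Hence $\delta(x_k) \to 0$ and $x_k \to z$, so that $f(y_k) \to f(z)$. Thus $f$ is continuous on $L_0 \cup V$. By normality of $M \setminus L_0$, there is a neighbourhood $N' \subset V$ of $L \setminus L_0$ which is closed in $M \setminus L_0$. Take $N = L_0 \cup N'$.
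\end{proof}

\begin{thebibliography}{Ron26}

\bibitem[Bre72]{Bre72} G. E. Bredon. \emph{Introduction to Compact Transformation Groups}. Academic Press, 1972.

\bibitem[Cau73]{Cau73} R. Cauty. Convexit\'e topologique et prolongement des fonctions continues. \emph{Compositio Math.}, 27:233--271, 1973.

\bibitem[Eng95]{Eng95} R. Engelking. \emph{Theory of Dimensions, Finite and Infinite}. Heldermann, 1995.

\bibitem[Hir03]{Hir03} P. S. Hirschhorn. \emph{Model Categories and Their Localizations}. American Mathematical Society, 2003.

\bibitem[Hu65]{Hu65} S.-T. Hu. \emph{Theory of Retracts}. Wayne State University Press, 1965.

\bibitem[Hym67]{Hym67} D. M. Hyman. A generalization of the Borsuk--Whitehead--Hanner theorem. \emph{Pacific J. Math.}, 23:263--271, 1967.

\bibitem[Jaw76]{Jaw76} J. Jaworowski. Extensions of $G$-maps and Euclidean $G$-retracts. \emph{Math. Z.}, 146:143--148, 1976.

\bibitem[Jaw81]{Jaw81} J. Jaworowski. An equivariant extension theorem and $G$-retracts with a finite structure. \emph{Manuscripta Math.}, 35:323--329, 1981.

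\bibitem[Kha19]{Kha19} Q. Khan. Countable approximation of topological $G$-manifolds, III: arbitrary Lie groups $G$. arXiv:1905.09977, 2019.

\bibitem[KL66]{KL66} A. H. Kruse and P. W. Liebnitz. An application of a family homotopy extension theorem to ANR spaces. \emph{Pacific J. Math.}, 16:331--336, 1966.

\bibitem[Las81]{Las81} R. Lashof. The equivariant extension theorem. \emph{Proc. Amer. Math. Soc.}, 83:138--140, 1981.

\bibitem[Mar60]{Mar60} S. Marde\v{s}i\'c. On covering dimension and inverse limits of compact spaces. \emph{Illinois J. Math.}, 4:278--291, 1960.

\bibitem[MP12]{MP12} J. P. May and K. Ponto. \emph{More Concise Algebraic Topology}. University of Chicago Press, 2012.

\bibitem[Ron26]{Ron26} A. Ronan. A criterion for a Hurewicz cofibration to be a Quillen cofibration. arXiv:2602.08317, 2026.

\bibitem[Sch18]{Sch18} S. Schwede. \emph{Global Homotopy Theory}. Cambridge University Press, 2018.

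\end{thebibliography}

\end{document}
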